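\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\llbracket #1\rrbracket}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}

\title{On the existence of exact certificates --\\ a completeness theorem for flag algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
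A flag algebra proof of a sharp inequality consists of an exact certificate for a semidefinite program. Such certificates need not exist. We prove that one exists for every perfectly stable problem whose extremal construction is a nondegenerate blow-up of a finite pattern. This holds for graphs, oriented graphs and uniform hypergraphs, with arbitrary forbidden subgraphs, and the certificate is rational whenever the objective and the part sizes are.

For graphs and oriented graphs we also treat phantom edges, which destroy perfect stability. We describe a small semidefinite program whose feasibility is necessary for the existence of an exact certificate of any order. Its strict feasibility, together with a first order condition on single vertices, is sufficient. An example shows that quadratic stability alone is not.
\end{abstract}

\section{Introduction}\label{sec:intro}

Nearly twenty years ago, Razborov~\cite{razborov} introduced flag algebras. They turn the search for an asymptotic inequality between subgraph densities into a sequence of semidefinite programs, one for each order $k$. Gilboa, Glebov, Hefetz, Linial and Morgenstern~\cite{GGHLM} gave a detailed account of the method while proving that, in a large oriented graph, the densities of transitive triangles and of independent triples add up to at least $\frac19-o(1)$. In their problem the program of order $3$ is too weak, that of order $4$ appears to have value $\frac19$, and most of the work goes into rounding its numerical solution to an exact certificate.

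Nothing guarantees in advance that some order will do. The values of the programs always converge to the truth~\cite{LS}. However, Hatami and Norin~\cite{HN} showed, answering questions of Razborov and Lov\'asz, that the truth need not be attained, and simple explicit examples were found in~\cite{BRST}. Which problems, then, have an exact certificate? We address this question in the situation that is most common in applications, where the extremal construction is a blow-up.

Fix $r\geq2$ and a finite set $\Sigma$ of \emph{states} on which the symmetric group $S_r$ acts. By a \emph{graph} we mean an equivariant assignment of states to the $r$-tuples of distinct elements of a finite set. This includes ordinary graphs, oriented graphs and $r$-uniform hypergraphs. Let $\cG$ be a class of graphs which is closed under isomorphisms and induced subgraphs, and let $\cG_n$ consist of its members of order $n$. The \emph{objective} $f$ is a linear combination of subgraph densities, and
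$$
\lambda_n=\min\{f(G):G\in\cG_n\},\qquad \lambda=\lim_{n\to\infty}\lambda_n .
$$
An \emph{exact certificate} of order $k$ is a family of positive semidefinite (PSD) matrices $Q_\tau$, indexed by types, such that
$$
f(H)\geq\lambda+\sum_\tau\langle Q_\tau,A_H^\tau\rangle\qquad\text{for every }H\in\cG_k .
$$
Here $A^\tau_H$ is the flag probability matrix; see Section~\ref{sec:flags}.

A \emph{pattern} is an equivariant map $B:[m]^r\to\Sigma$. It is \emph{reduced} if the maps $B(i,\cdot,\ldots,\cdot)$, $i\in[m]$, are distinct, which can always be arranged by merging indices. A \emph{colouring} $\beta:V\to[m]$ defines the \emph{blow-up} $B\circ\beta$ on $V$. A \emph{defect} of a coloured graph $(G,\beta)$ is an $r$-set on which $G$ and $B\circ\beta$ differ. Let $\dist(G)$ be the minimum density of defects over all colourings of $G$. For a probability vector $x$, let $B(x)$ be the limit of blow-ups whose colour classes have proportions $x$, and let $p(x)$ be the value of $f$ on $B(x)$. Note that $p$ is a polynomial.

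\begin{definition}
Suppose that $B$ is reduced, that its blow-ups belong to $\cG$, and that $x^*$ has positive coordinates. We call $B(x^*)$ the \emph{unique optimum} of $f$ if
\begin{enumerate}
\item $p(x^*)=\lambda$, and every minimizer of $p$ is the image of $x^*$ under an automorphism of $B$;
\item $\dist(G_n)\to0$ whenever $G_n\in\cG_n$ and $f(G_n)\to\lambda$.
\end{enumerate}
The optimum is \emph{nondegenerate} if the Hessian of $p$ at $x^*$ is positive definite on the hyperplane $\sum_i z_i=0$. The problem is \emph{perfectly stable} if there is a constant $C$ such that $\dist(G)\leq C(f(G)-\lambda_n)$ for all $n\geq C$ and $G\in\cG_n$.
\end{definition}

Perfect stability was introduced by Pikhurko, Slia\v{c}an and Tyros~\cite{PST}, who showed how to deduce it from a suitable exact certificate. It has since been established for many problems; see, e.g.,~\cite{LPSS}. Our main result goes in the opposite direction. Throughout, $\F$ is any subfield of $\mathbb R$ containing the coefficients of $f$ and the coordinates of $x^*$.

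\begin{theorem}\label{thm:main}
Every perfectly stable problem whose unique optimum is a nondegenerate blow-up has an exact certificate with entries in $\F$.
\end{theorem}

Thus for these problems the hierarchy reaches the true value at a finite order, and a rounding exists. In particular, many theorems that were proved by other means have flag algebra proofs. Following~\cite{LMR}, call a family $\mathcal F$ of $r$-uniform hypergraphs \emph{degree-stable} with respect to $B$ if, for some $\varepsilon>0$, every large $\mathcal F$-free hypergraph with $n$ vertices and minimum degree at least $(\pi(\mathcal F)-\varepsilon)\binom n{r-1}$ is a subgraph of a blow-up of $B$. Here $\pi(\mathcal F)$ is the Tur\'an density.

\begin{corollary}\label{cor:turan}
Suppose that $\mathcal F$ is degree-stable with respect to a reduced pattern $B$ whose blow-ups are $\mathcal F$-free. Suppose that the edge density of $B(x)$ has a unique maximizer up to automorphisms, which is positive and nondegenerate, and that the maximum is $\pi(\mathcal F)$. Then $\pi(\mathcal F)$ has an exact certificate.
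\end{corollary}

For example, the Tur\'an density $\frac34$ of the Fano plane~\cite{dCF} has a rational certificate, since F\"uredi and Simonovits~\cite{FS} proved degree-stability with respect to the complete bipartite $3$-graph.

Perfect stability fails if changing the state of certain pairs costs nothing to first order. Such pairs are known as \emph{phantom edges}~\cite{PV}, and they are the main complication in~\cite{GGHLM}. In Section~\ref{sec:phantom} we attach two objects to the optimum, both read off the Taylor expansion of $f$. The \emph{vertex function} $\Phi_f$ measures the cost of adding a vertex with a prescribed neighbourhood; it vanishes on clones of existing vertices. The \emph{local program} is a semidefinite program whose size depends only on $m$ and $|\Sigma|$.

\begin{theorem}\label{thm:phantom}
Let $r=2$, let $\cG$ be the class of all graphs with states in $\Sigma$, and let $B(x^*)$ be the unique optimum of $f$.
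\begin{enumerate}
\item If $f$ has an exact certificate of some order, then the local program is feasible.
\item If the local program is strictly feasible and $\Phi_f$ is positive except at the clones, then $f$ has an exact certificate with entries in $\F$.
\end{enumerate}
\end{theorem}

The problem of~\cite{GGHLM} satisfies the conditions of part 2, as we check by hand in Section~\ref{sec:examples}. When there are no phantom edges, strict feasibility just means nondegeneracy. It follows that failures of the method can be removed by an arbitrarily small perturbation which keeps the extremal construction.

\begin{corollary}\label{cor:generic}
Let $\cG$ be as in Theorem~\ref{thm:phantom}, let $B$ be reduced and let $x^*$ be positive. There is an objective $u$, whose minimum is $0$ and is attained at $B(x^*)$, with the following property. If $f$ is minimized at $B(x^*)$, not necessarily uniquely, then $f+\varepsilon u$ has an exact certificate for every $\varepsilon>0$.
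\end{corollary}

On the other hand, the local program is a real obstruction.

\begin{theorem}\label{thm:counter}
For ordinary graphs, and also for oriented graphs, there is an objective $f$ with $\lambda=0$ whose unique optimum is a nondegenerate blow-up, which satisfies $f(G)\geq\frac1{24}\dist(G)^2-o(1)$, and which has no exact certificate.
\end{theorem}

\subsection{Related work and outline}

To our knowledge, no general sufficient condition of this kind was known for flag algebras. The closest results concern polynomials in finitely many variables. There, the local-global principles of Scheiderer~\cite{scheiderer} and Marshall~\cite{marshall} give sum of squares representations of polynomials with nondegenerate zeros, and Nie~\cite{nie} deduced that Lasserre's hierarchy generically converges in finitely many steps. The two lemmas of Section~\ref{sec:algebra} come from this theory. It does not apply directly, since a flag algebra is not finitely generated, and since the partition of an almost extremal graph is not given to us. We recover the partition from a set of roots, as is done in~\cite{PST}. The point is to do so with enough redundancy that the errors are of higher order than anything that matters. The condition on $\Phi_f$ and the absence of phantom edges correspond to the strictness conditions of~\cite{PST,LPSS}.

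Section~\ref{sec:flags} sets up the notation, and Section~\ref{sec:algebra} contains the algebraic lemmas. Section~\ref{sec:roots} reduces the existence of a certificate to an inequality near the optimum. Theorems~\ref{thm:main} and~\ref{thm:phantom} are proved, with their corollaries, in Sections~\ref{sec:stable} and~\ref{sec:phantom}. Section~\ref{sec:examples} has the two examples, and Section~\ref{sec:concluding} lists some open problems.

\section{Flags}\label{sec:flags}

We recall what we need from~\cite{razborov}. An \emph{expression} of order $\ell$ is an isomorphism invariant function $a:\cG_\ell\to\F$. For a larger graph $G$, let $a(G)$ be the average of $a(G[S])$ over the $\ell$-sets $S$. Expressions which agree on all large graphs are identified, so the order may be raised at will. The product $ab$ is the average of $a(G[S])b(G[T])$ over disjoint sets $S,T$. This gives a commutative algebra $\cA$. For $G\in\cG_n$ we have $(ab)(G)=a(G)b(G)+O(1/n)$. If $b$ takes only non-negative values, then conditioning on $T$ gives the stronger estimate
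\begin{equation}\label{eq:product}
(ab)(G)=\bigl(a(G)+O(1/n)\bigr)\,b(G).
\end{equation}
A \emph{limit} is a map $a\mapsto\lim a(G_n)$, where $|G_n|\to\infty$. The limits form a compact space $\Omega$, on which $\cA$ acts as an algebra of continuous functions that separates points.

A \emph{type} $\tau$ is a graph with labelled vertices. A \emph{$\tau$-rooting} of $G$ is an injection $\theta$ of these vertices into $G$ which induces $\tau$, and a \emph{flag} is a graph with a rooting. Rooted expressions are functions of flags, and their products use sets that are disjoint outside the roots. For a rooted expression $a$, let $\av a_\tau(G)$ be the expectation of $a(G,\theta)$ over a uniformly random injection $\theta$, where injections that are not $\tau$-rootings contribute $0$. The entries of $A_H^\tau$ are $\av{FF'}_\tau(H)$, where $F,F'$ run over the indicators of flags.

Let $\cC$ be the set of linear combinations, with non-negative coefficients in $\F$, of expressions $\av{a^2}_\tau$. A PSD matrix over $\F$ is a non-negative combination of matrices $vv^{\rm T}$ over $\F$. Hence, by part 1 below, $f$ has an exact certificate over $\F$ if and only if $f-\lambda\in\cC$.

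\begin{observation}\label{obs:cone}
\begin{enumerate}
\item If $a\geq0$ on $\cG_k$ for some $k$, then $a\in\cC$. In particular, this holds if $a>0$ on $\Omega$.
\item If a rooted expression $b$ takes only non-negative values, then $\av{ba^2}_\tau\in\cC$.
\item The set $\cC$ is closed under products, and its elements are non-negative on $\Omega$.
\end{enumerate}
\end{observation}

\begin{proof}
The density of a graph $H$ is a positive multiple of $\av 1_H$. If $a>0$ on $\Omega$, then $a>0$ on all large graphs by compactness. For part 2, make the vertices on which $b$ is evaluated into additional roots. For part 3, we have $\av{a^2}_\tau\av{b^2}_{\tau'}=\sum_{\tau''}\av{(ab)^2}_{\tau''}$, where $\tau''$ runs over the types that extend the disjoint union of $\tau$ and $\tau'$. Finally, $\av{a^2}_\tau(G)\geq-O(1/|G|)$.
\end{proof}

All of this applies equally to coloured graphs, giving an algebra $\cA^c\supseteq\cA$ and a cone $\cC^c$. We write $x_i\in\cA^c$ for the density of colour $i$.

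\section{From local to global}\label{sec:algebra}

The following lemma is a version of a criterion from~\cite{schweighofer,BSS}. We include its proof, which works over any $\F$.

\begin{lemma}\label{lem:LG}
Let $A$ be a commutative $\F$-algebra acting as continuous functions on a compact space $K$ and separating its points. Let $M\subseteq A$ be closed under sums and products. Suppose that the elements of $M$ are non-negative on $K$, and that every element of $A$ which is positive on $K$ lies in $M$. Let $f\geq0$ on $K$, and suppose that $f=\sum_jb_js_j$, where $s_j\in M$ and every $b_j\in A$ is positive on the zeros of $f$. Then $f\in M$.
\end{lemma}

\begin{proof}
Regard $b$ and $s$ as vectors. For every antisymmetric matrix $T$ over $A$ we have $f=(b+Ts)\cdot s$, so it suffices to make all coordinates of $b+Ts$ positive on $K$.

This can be done at any single point with a real matrix $T$. At a zero of $f$ take $T=0$. At any other point $s$ is a non-zero non-negative vector, so there is a positive vector $c$ with $c\cdot s=f$. Then $T=\bigl((c-b)s^{\rm T}-s(c-b)^{\rm T}\bigr)/|s|^2$ gives $b+Ts=c$. The same matrix works in a neighbourhood of the point, and the requirement is convex in $T$. A partition of unity therefore gives a continuous $T$ that works on $K$. By the Stone--Weierstrass theorem we may replace it by a matrix over $A$.
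\end{proof}

Let $\Pi$ be the product of the simplex of probability vectors $x\in\mathbb R^m$ with a cube $[-1,1]^N$, $N\geq0$, whose coordinates we call $e_t$. Polynomials are taken modulo $\sum_ix_i=1$. Let $M_\Pi$ be the set of non-negative $\F$-combinations of products of the $x_i$, the $1\pm e_t$, and squares. By Handelman's theorem~\cite{handelman}, a polynomial that is positive on a polytope is a non-negative combination of products of the linear forms that define it. The coefficients solve a linear program, and so they may be taken in $\F$. Over $\mathbb R$, the next lemma is a special case of the results of~\cite{scheiderer,marshall}.

\begin{lemma}\label{lem:poly}
Let $P$ be a polynomial over $\F$ which is non-negative on $\Pi$. Suppose that it has finitely many zeros in $\Pi$, that they are interior points with coordinates in $\F$, and that the Hessian of $P$ is positive definite at each of them. Then $P\in M_\Pi$.
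\end{lemma}

\begin{proof}
Let $\xi$ be affine coordinates, let $a_i$ be the zeros, let $\mathfrak m_i$ be their ideals, and let $I=\bigcap_i\mathfrak m_i$. Choose polynomials $\omega_i$ with $\omega_i\equiv1$ modulo $\mathfrak m_i^3$ and $\omega_i\in\mathfrak m_j^3$ for $j\neq i$. The coordinates of the vectors $w_i=\omega_i\cdot(\xi-a_i)$ span $I/I^2$. Together with generators of $I^2$ they form generators $q_1,\dots,q_n$ of $I$. If $Q_i$ is the quadratic Taylor term of $P$ at $a_i$, then
$$
P-\varepsilon\sum_jq_j^2\equiv\sum_i\bigl(Q_i(w_i)-\varepsilon|w_i|^2\bigr)\pmod{I^3},
$$
since this holds modulo each $\mathfrak m_i^3$. For a small rational $\varepsilon>0$ the right hand side is some $s\in M_\Pi$. Write the difference of the two sides as $\sum_{j,l}h_{jl}q_jq_l$ with $h_{jl}\in I$. Then
$$
P=s+\frac14\sum_{j,l}\Bigl[\Bigl(\frac\varepsilon n+h_{jl}\Bigr)(q_j+q_l)^2+\Bigl(\frac\varepsilon n-h_{jl}\Bigr)(q_j-q_l)^2\Bigr],
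$$
and Lemma~\ref{lem:LG} applies.
\end{proof}

\section{Colouring by roots}\label{sec:roots}

Let $B$ be reduced, let $\Gamma$ be its automorphism group, and let $\cO$ be the $\Gamma$-orbit of the positive vector $x^*$.

\begin{observation}\label{obs:rigid}
If $B\circ\alpha=B\circ\beta$ and $\alpha$ uses every colour at least $r$ times, then $\alpha=\pi\beta$ for some $\pi\in\Gamma$.
\end{observation}

\begin{proof}
If $\alpha(u)\neq\alpha(v)$, then some $r-1$ other vertices distinguish $u$ from $v$, as $B$ is reduced. Hence $\beta(u)\neq\beta(v)$. Since $\beta$ has at most $m$ classes, the two colourings define the same partition. The permutation relating them is an automorphism, because every $r$-tuple of colours occurs.
\end{proof}

Put $J=2r+10$. Let $\sigma=B\circ\alpha$ be a type which consists of $J$ disjoint \emph{blocks}, each having $r$ vertices of every colour. A $\sigma$-rooting $\theta$ of $G$ defines a colouring $\beta_\theta$ of $G$ as follows. The roots keep their colours. A block $Z$ \emph{votes} for giving another vertex $v$ the colour $i$ if this leaves no defect in $Z\cup\{v\}$; there is at most one such $i$. If more than half of the blocks vote for $i$, then $\beta_\theta(v)=i$. If there is no such majority, then $\beta_\theta(v)=1$.

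\begin{lemma}\label{lem:vote}
Let $\theta$ be a $\sigma$-rooting of a coloured graph $(G,\beta)$. Suppose that a set of $s<J/2$ roots meets all the defects inside $\theta$, and call the blocks which avoid this set \emph{clean}. Then there is $\pi\in\Gamma$ such that $\alpha=\pi\beta$ on all clean blocks. If $v$ is not a root and $\beta_\theta(v)\neq\pi\beta(v)$, then for at least $J/2-s$ clean blocks $Z$ there is a defect in $Z\cup\{v\}$.
\end{lemma}

\begin{proof}
Apply Observation~\ref{obs:rigid} to the union of the clean blocks. A clean block $Z$ with no defect in $Z\cup\{v\}$ votes for $\pi\beta(v)$, and at most $J/2$ blocks do so.
\end{proof}

Let $\gamma=|\Gamma|\prod_i(x_i^*)^{rJ}$. For $b\in\cA^c$ define its \emph{lift} $\Lambda(b)\in\cA$ by
$$
\Lambda(b)(G)=\gamma^{-1}\,\E\bigl[\mathbf 1_\sigma(\theta)\,b(G[S],\beta_\theta)\bigr].
$$
Here $\theta$ is a random injection, $\mathbf 1_\sigma$ indicates that it is a $\sigma$-rooting, and $S$ is a random set disjoint from $\theta$ whose size is the order of $b$. Let $\mu=\Lambda(1)$, so that $\Lambda(a)=\mu a$ for $a\in\cA$. The colour $\beta_\theta(v)$ depends only on $v$ and the roots. Hence, adding the roots of $\sigma$ to those of a coloured type, we see that
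$$
\Lambda(\cC^c)\subseteq\cC .
$$
By Observation~\ref{obs:rigid}, the value of $\mu$ on $B(x)$ is $\mu(x)=\prod_i(x_i/x_i^*)^{rJ}$. In particular it is $1$ on $B(x^*)$.

\begin{lemma}\label{lem:removal}
Let $\ell\geq|\sigma|+r$, and let $\nu$ be the density of $\ell$-sets that do not induce a blow-up of $B$. Then $\gamma\mu(G)\dist(G)\leq\nu(G)$ whenever $|G|\geq\ell$.
\end{lemma}

\begin{proof}
Choose $\theta$ and an $r$-set $R$ independently at random. If $\theta$ is a $\sigma$-rooting and $\theta\cup R$ induces a blow-up, then Lemma~\ref{lem:vote}, with $s=0$, shows that $R$ is not a defect of $\beta_\theta$. So the probability that $\theta$ is a $\sigma$-rooting and $R$ is a defect of $\beta_\theta$ is at most $\nu(G)$. It is also at least $\gamma\mu(G)\dist(G)$.
\end{proof}

From now on $B(x^*)$ is the unique optimum of $f$, and we subtract a constant so that $\lambda=0$. Then $B(x^*)$ is the only zero of $f$ in $\Omega$. Call a sequence of graphs $H\in\cG$ \emph{extremal} if $|H|\to\infty$ and $f(H)\to0$. Given such a sequence, we always choose a colouring $\beta$ of $H$ with the fewest defects. Their density tends to $0$ and, after applying automorphisms, the vector $x_H$ of colour densities tends to $x^*$.

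For a rational $\varepsilon>0$ put
$$
\tilde f=f-\varepsilon(1-\mu)^2,\qquad \tilde p(x)=p(x)-\varepsilon(1-\mu(x))^2 .
$$
If the optimum is nondegenerate and $\varepsilon$ is small, then $\tilde p$ is non-negative on the simplex, its set of zeros is $\cO$, and its Hessian is positive definite there.

\begin{proposition}\label{prop:reduction}
Let $g\in\cC^c$, and let $h=\Lambda(\tilde f-g)$ have order $\ell$. Let $\mathcal S\subseteq\cG_\ell$ be a family on which $h$ vanishes, and let $\nu$ be the density of $\ell$-sets that do not induce a member of $\mathcal S$. Suppose that for every extremal sequence there is $c>0$ such that eventually $h(H)\geq c\,\nu(H)$. Then $f\in\cC$.
\end{proposition}

\begin{proof}
Clearly $|h|\leq C_1\nu$ for some constant $C_1$. There are rationals $c,\delta>0$ such that $h(H)\geq2c\,\nu(H)$ for all large $H$ with $f(H)\leq\delta$, since otherwise the counterexamples would form an extremal sequence contradicting the assumption. Choose an integer $C>(C_1+c)/\delta$, and let $s=h-c\nu+Cf\nu$. By~\eqref{eq:product}, for $H\in\cG_k$,
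$$
s(H)=h(H)+\bigl(Cf(H)-c+O(1/k)\bigr)\nu(H).
$$
For large $k$ this is non-negative. If $f(H)>\delta$, this follows from the choice of $C$. Otherwise it follows from $h(H)\geq2c\,\nu(H)$ and $f(H)\geq\lambda_k\to0$. Hence $s\in\cC$.

Now $\mu\tilde f=\Lambda(g)+s+(c-Cf)\nu$ and $1=(2-\mu)\mu+(1-\mu)^2$. Therefore
$$
f=(2-\mu)\cdot\bigl(\Lambda(g)+s\bigr)+(2-\mu)(c-Cf)\cdot\nu+(\varepsilon+\tilde f)\cdot(1-\mu)^2 .
$$
In each of the three terms the first factor is positive at $B(x^*)$ and the second lies in $\cC$. Lemma~\ref{lem:LG} and Observation~\ref{obs:cone} give $f\in\cC$.
\end{proof}

\section{Perfect stability}\label{sec:stable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon$ be small and let $g=\tilde p(x)\in\cA^c$. By Lemma~\ref{lem:poly}, $g\in\cC^c$. If $\tilde f$ has order $\ell_0$, then $g(F,\beta)=\tilde f(B\circ\beta)$ for coloured graphs of order $\ell_0$. So $h=\Lambda(\tilde f-g)$ is given by
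$$
h(H)=\gamma^{-1}\,\E\Bigl[\mathbf 1_\sigma(\theta)\bigl(\tilde f(H[S])-\tilde f(B\circ\beta_\theta|_S)\bigr)\Bigr].
$$
By Lemma~\ref{lem:vote}, $h$ vanishes on blow-ups. We apply Proposition~\ref{prop:reduction} with $\mathcal S$ the family of blow-ups of order $\ell=|\sigma|+\ell_0$. Consider an extremal sequence. Write $k=|H|$, $H_0=B\circ\beta$ and $d=\dist(H)$. By Lemma~\ref{lem:removal}, $d\leq(2/\gamma)\nu(H)$ eventually. Below, $c_1,C_1>0$ do not depend on $\varepsilon$.

\medskip\noindent\emph{Step 1: $f(H)-f(H_0)\geq c_1\nu(H)-o(d)$.}
Let $n=\lfloor k/2\rfloor$. By perfect stability, $\lambda_n$ is attained by a blow-up, and we may assume that its part sizes are $n_i=(x_i^*+o(1))n$. Choose $n_i$ random vertices from the $i$th colour class of $H$, and let $H'$ and $H_0'$ be the graphs that $H$ and $H_0$ induce on the chosen vertices. Then $f(H_0')=\lambda_n$, and so
$$
f(H')-f(H_0')\geq\dist(H')/C\geq c_1\nu(H').
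$$
For fixed $j$, a random $j$-subset of $H'$ equals a given $j$-subset of $H$ with probability $(1+o(1))/\binom kj$, uniformly. Only an $O(d)$ fraction of the $j$-subsets contain a defect. Taking expectations therefore gives the claim.

\medskip\noindent\emph{Step 2: $h(H)=\tilde f(H)-\tilde f(H_0)+o(d)$.}
Adding and subtracting $\tilde f(H_0[S])$, write $\gamma h(H)=h_1+h_2$, where
\begin{align*}
h_1&=\E\bigl[\mathbf 1_\sigma(\theta)\bigl(\tilde f(H[S])-\tilde f(H_0[S])\bigr)\bigr],\\
h_2&=\E\bigl[\mathbf 1_\sigma(\theta)\bigl(\tilde f(B\circ\beta|_S)-\tilde f(B\circ\beta_\theta|_S)\bigr)\bigr].
\end{align*}
Given $S$, the probability that $\theta$ is a $\sigma$-rooting is $\gamma+o(1)$. As $S$ contains a defect with probability $O(d)$, we get $h_1=\gamma(\tilde f(H)-\tilde f(H_0))+o(d)$.

Call a $\sigma$-rooting \emph{good} if it contains no two disjoint defects. Then Lemma~\ref{lem:vote} applies with $s\leq r$ and yields $\pi\in\Gamma$. Let $\beta^v$ be obtained from $\beta$ by changing the colour of $v$ to $\pi^{-1}\beta_\theta(v)$, and let
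$$
Y=\mathbf 1_{\theta\text{ is good}}\sum_{v\in S}\bigl(\tilde f(B\circ\beta|_S)-\tilde f(B\circ\beta^v|_S)\bigr).
$$
If $\beta^v\neq\beta$, then $v$ forms a defect with each of at least two blocks. If this holds for two vertices of $S$, then we can choose different blocks for them and obtain two disjoint defects. Hence the integrand of $h_2$ equals $Y$ unless $\theta\cup S$ contains two disjoint defects, which has probability $O(d^2)$.

Finally, condition on a good $\theta$ and on one vertex $v$ of $S$. The corresponding summand vanishes unless $\beta^v\neq\beta$, an event of probability $O(d)$. If the colour of $v$ changes from $i$ to $j$, then the conditional expectation of the summand is $(\partial_i-\partial_j)\tilde p(x_H)/\ell_0+O(1/k)$. This tends to $0$, because $x^*$ is an interior minimizer of $\tilde p$. Thus $h_2=o(d)$.

\medskip
The values of $(1-\mu)^2$ on $H$ and on $H_0$ differ by at most $C_1d$. The two steps give $h(H)\geq c_1\nu(H)-\varepsilon C_1d-o(d)$. For small $\varepsilon$ this is eventually at least $c_1\nu(H)/2$, as required.
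\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:turan}]
Let $f$ be minus the edge density. We must check perfect stability. Let $b(n)$ be the maximum number of edges in a blow-up of order $n$. Cloning a vertex of maximum degree shows that $b(n)-b(n-1)\geq(\pi(\mathcal F)-o(1))\binom n{r-1}$.

Given a large $\mathcal F$-free $G$ of order $n$, repeatedly delete a vertex which violates the minimum degree condition in the current hypergraph. Stop when there is no such vertex, or when $\lfloor n/2\rfloor$ vertices remain. If the result $G'$ has order $n'$, then
$$
b(n)-e(G)\geq b(n')-e(G')+c(n-n')n^{r-1}
$$
for a constant $c>0$. If $n'=\lfloor n/2\rfloor$, the right hand side is $\Omega(n^r)$, because $e(G')\leq b(n')+o(n^r)$. Otherwise $G'$ is a blow-up with at most $b(n')-e(G')$ edges missing, and the deleted vertices lie in $O((n-n')n^{r-1})$ of the $r$-sets. In both cases $b(n)-e(G)=\Omega(n^r\dist(G))$.
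\end{proof}

\section{Phantom edges}\label{sec:phantom}

In this section $r=2$ and $\cG$ is the class of all graphs with states in $\Sigma$.

\subsection{The local program}

An ordered defect $(u,v)$ has a \emph{kind} $t$, which records the colours of $u$ and $v$ and the state of the pair. A \emph{defect graph} $D$ has coloured vertices, none of them isolated, and edges labelled by kinds. Let $e_D\in\cA^c$ be the probability that a random injection of $V(D)$ respects the colours and maps every edge to a defect of the prescribed kind. The other pairs are not restricted. Note that $e_D$ is multiplicative over the components of $D$.

We write $e_t$ when $D$ is a single edge, so that a kind and its reverse give the same variable. If $t$ and $t'$ start at the same colour, then $t\vee t'$ is the \emph{cherry} formed by two such edges with a common first vertex. Let $y_t(v)$ be the proportion of vertices $w$ for which $(v,w)$ is a defect of kind $t$. Let $\rho(v)=\sum_ty_t(v)$, and let $d=\E_v\,\rho(v)$ be the density of defects.

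By inclusion--exclusion, every $a\in\cA^c$ has an expansion
\begin{equation}\label{eq:expansion}
a=\sum_Da_D(x)\,e_D ,
\end{equation}
where the $a_D$ are polynomials and $e_\emptyset=1$. By~\eqref{eq:product}, on a large coloured graph $H$ a non-zero term takes the value $(a_D(x_H)+O(1/|H|))e_D(H)$. Consider a non-zero term with the fewest edges, and a large graph whose defects form one copy of $D$. We see that the expansion is unique. We also see that if $a$ vanishes on all graphs with at most $j$ defects, then $a_D=0$ whenever $D$ has at most $j$ edges.

Substituting $x=x^*+z$, where $\sum_iz_i=0$, we obtain the \emph{expansion at $x^*$}. The \emph{degree} of a monomial is the number of its factors $z_i$ plus the number of its edges. Let $\cP$ be a set of kinds that is closed under reversal. A monomial is \emph{$\cP$-quadratic} if all its edges have kinds in $\cP$, and either it has degree $2$ or it is $e_D$ for a triangle $D$. The sum of these terms is the \emph{$\cP$-quadratic part} of $a$. Triangles must be included because, in a small clique of defects, they are as common as cherries.

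For a cherry $D$, let $e_D^{\ind}$ be $e_D$ minus the sum of $e_{D'}$ over all ways of completing $D$ to a triangle $D'$ by an edge of a kind in $\cP$. For a triangle or a pair of disjoint edges, let $e_D^{\ind}=e_D$. For a symmetric matrix $A$ indexed by the kinds in $\cP$ that start at colour $i$, let
$$
V_i(A)=\sum_{t,t'}A(t,t')\Bigl(e_{t\vee t'}-\frac{e_te_{t'}}{x_i^*}\Bigr).
$$
This is, to leading order, a variance over the vertices of colour $i$. A \emph{$\cP$-decomposition} of $a$ at $x^*$ is a way of writing its $\cP$-quadratic part as
\begin{equation}\label{eq:local}
Q(z,e)+\sum_{i=1}^mV_i(A_i)+\sum_Dc_D\,e_D^{\ind}.
\end{equation}
Here $Q$ is a PSD quadratic form in $z$ and $(e_t)_{t\in\cP}$, the matrices $A_i$ are PSD, $c_D\geq0$, and $D$ runs over the cherries, triangles and pairs of disjoint edges with kinds in $\cP$. It is \emph{strict} if $Q$ is positive definite and all $c_D$ are positive. The $A_i$ and the form $Q(0,e)$ determine the rest of the data linearly, and in a strict decomposition the $A_i$ can be made positive definite. So a strict decomposition can be chosen over $\F$.

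Creating defects of kind $t$ at random, with small density, shows that $f_t(x^*)\geq0$. The kind $t$ is \emph{phantom} if $f_t(x^*)=0$.

\begin{definition}
The \emph{local program} of $f$ asks for a $\cP$-decomposition of $f$ at $x^*$, where $\cP$ is the set of phantom kinds. It is \emph{strictly feasible} if there is a strict one.
\end{definition}

An \emph{attachment} $y$ prescribes a probability distribution on $\Sigma$ for each colour. Add to $B(x^*)$ a proportion $\eta$ of new vertices, whose states to the old vertices are drawn independently according to $y$. The \emph{vertex function} $\Phi_a(y)$ is the derivative of $a$ at $\eta=0$. If $a$ has order $\ell$ and vanishes at $B(x^*)$, then $\Phi_a(y)/\ell$ is the expected value of $a$ on one new vertex and $\ell-1$ old ones. The \emph{clones} are the $m$ attachments of the old vertices.

\subsection{Necessity}

\begin{proof}[Proof of Theorem~\ref{thm:phantom}, part 1]
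Let $\cP$ be the set of phantom kinds, and suppose that $f\in\cC$. Summing over the colours of the roots, write $f$ as a positive combination of terms $\av{a^2}_\tau$ with $\tau$ a coloured type. For such a term, let $F$ be the graph of defects of $\tau$. The rooted expression $a$ has an expansion at $x^*$ in which every edge has an end that is not a root. Let $a_0$ be its constant term.

To expand $\av{a^2}_\tau$, we multiply two monomials of $a$, using disjoint sets of non-roots. We then multiply by the indicator that the roots induce $\tau$, and forget which vertices were roots. This indicator supplies the edges of $F$, and a factor $1-\mathbf 1_{\rm defect}$ for every other pair of roots. A root of colour $i$ that lies on no edge contributes a factor $x_i$.

The constant term of $f$ is $0$, and it is a positive combination of the $a_0^2$ with $F=\emptyset$. So these $a_0$ vanish. The coefficient of $e_t$ is then a positive combination of the $a_0^2$ for which $F$ is one edge of kind $t$. So $a_0=0$ also when $F$ is one phantom edge. Terms in which $F$ has an edge that is not phantom contribute nothing $\cP$-quadratic, and we discard them.

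We claim that a triangle can only arise from the two constant monomials. If neither monomial is constant, then either a factor $z_i$ is present or there are two non-adjacent non-roots. If exactly one is constant, then $a_0\neq0$. In this case $F$ has at least two edges, and so a triangle containing $F$ consists of roots only. This proves the claim. By counting degrees, the $\cP$-quadratic part has just two sources.

The first is the product $a_0^2$ when $F$ is a cherry, a triangle or a pair of disjoint edges. It gives a non-negative multiple of $e_F^{\ind}$. The second is the square of the linear part of $a$ when $F=\emptyset$. Ignoring the kinds outside $\cP$, this linear part is $L_0(z,e)+\sum_uL_u(y(u))$, where $u$ runs over the roots and the $L$'s are linear forms. If $u$ has colour $i(u)$, then the contribution is a positive multiple of
$$
\Bigl(L_0(z,e)+\sum_u\frac{L_u(e)}{x^*_{i(u)}}\Bigr)^2+\sum_u\frac{V_{i(u)}(L_u^2)}{x^*_{i(u)}} .
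$$
Adding up all the terms gives~\eqref{eq:local}.
\end{proof}

\subsection{Sufficiency}

In this subsection, \emph{quadratic} parts and \emph{decompositions} with no $\cP$ specified refer to the set of all kinds. Call $a\in\cA^c$ \emph{flat} if $a_D=0$ whenever $D$ has at most one edge. Call its quadratic part \emph{positive} if it is $\sum_Dc_De_D^{\ind}$ with all $c_D>0$.

\begin{lemma}\label{lem:positive}
Let $h\in\cA$ be flat, with a positive quadratic part at $x^*$, and suppose that $\Phi_h>0$ except at the clones. Let $w$ be the sum of $e_D$ over all $D$ with two edges. Then there is $c>0$ such that, along every extremal sequence, eventually $h(H)\geq c\,w(H)$.
\end{lemma}

\begin{proof}
Let $h$ have order $\ell$, and fix a small $\delta>0$. Call a vertex \emph{heavy} if $\rho(v)>\delta$. The proportion $\eta$ of heavy vertices tends to $0$. Let $H'$ be obtained from $H$ by deleting them. Write $h(H)=\E\,h(H[S])$, and split according to the number of heavy vertices in $S$.

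Sets with at least two heavy vertices contribute $O(\eta^2)$. Suppose that $S$ has one heavy vertex $v$. With probability $1-o(1)$ the others span no defect. As $\beta$ has the fewest defects, $v$ would be heavy in any colour. So its attachment stays at a distance from the clones that depends only on $\delta$. By compactness, these sets contribute at least $c(\delta)\eta$, with $c(\delta)>0$.

The remaining sets contribute $(1-o(1))h(H')$. In $H'$ every vertex has $\rho(v)\leq2\delta$. Let $D$ have at least three edges and not be a triangle. Then $D$ has two edges that miss some vertex of $D$, and that vertex lies on a third edge. Hence $e_D(H')=O(\delta\,w(H'))$. The $e_D^{\ind}$ are non-negative, and their sum is at least a constant times $w$. So~\eqref{eq:expansion} gives $h(H')\geq(c_1-C_1\delta-o(1))\,w(H')$, where $c_1,C_1>0$ do not depend on $\delta$. Choose $\delta<c_1/C_1$, and note that $w(H)\leq w(H')+O(\eta)$.
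\end{proof}

For $\pi\in\Gamma$ let $b^\pi(G,\beta)=b(G,\pi\beta)$. Up to renaming the colours, the expansion of $b^\pi$ at $x^*$ is the expansion of $b$ at a point of $\cO$.

\begin{lemma}\label{lem:lift}
Suppose that $b\in\cA^c$ has no monomial of degree at most $1$ at any point of $\cO$. Then the same holds for $\Lambda(b)$ at $x^*$, and its quadratic part there is the average of those of the $b^\pi$. If $b$ is flat, then so is $\Lambda(b)$.
\end{lemma}

\begin{proof}
Let $m_\pi\in\cA^c$ be $\gamma^{-1}$ times the probability that $\theta$ is a $\sigma$-rooting with $\alpha=\pi\beta$ on more than half of the blocks. Its constant term at $x^*$ is $1/|\Gamma|$. Recall that $J=14$. On a graph with at most three defects, Lemma~\ref{lem:vote} shows that $\beta_\theta=\pi\beta$ outside the roots, for every $\sigma$-rooting $\theta$. Hence $\Lambda(b)$ and $\sum_\pi m_\pi b^\pi$ agree on such graphs, and so they have the same terms with at most three edges. The product of a non-constant monomial of $m_\pi$ with a monomial of $b^\pi$ has degree at least $3$ and is not a triangle. The lemma follows.
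\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phantom}, part 2]
Strict feasibility implies nondegeneracy. The $\cP$-quadratic part of $(1-\mu)^2$ is the square of a linear form in $z$ and $e$. So for small $\varepsilon$ the local program of $\tilde f$ is strictly feasible as well. By symmetry, this holds at every $x'\in\cO$ with respect to the kinds that are phantom at $x'$. Note also that $\tilde f_t(x')=f_t(x')$ and $\Phi_{\tilde f}=\Phi_f$.

For $x'\in\cO$, choose a polynomial $\omega_{x'}$ over $\F$ which is $1$ at $x'$ and $0$ on the rest of $\cO$. We construct $g$ in three steps. The integer $N$ will be chosen at the end.

\medskip\noindent\emph{Step 1: the linear terms.}
Let
$$
U_N=(1-d)^N\sum_{x'\in\cO}\omega_{x'}(x)^2\sum_tf_t(x')\,\E_{u,v}\bigl[\mathbf 1_t(u,v)(1-\rho(u))^N(1-\rho(v))^N\bigr].
$$
Here $t$ runs over the kinds up to reversal, and $\mathbf 1_t$ indicates a defect of kind $t$. Since $f_t(x')\geq0$, we have $U_N\in\cC^c$. The expression $\tilde f-U_N$ has no monomial of degree at most $1$ at any $x'\in\cO$, and its terms with at most one edge do not depend on $N$.

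Consider its quadratic part at $x'$. The monomials in which all edges are phantom are those of $\tilde f$. The coefficient of a cherry, or of a pair of disjoint edges, which contains a non-phantom edge increases linearly with $N$. No other coefficient depends on $N$.

We extend the given strict decomposition to all kinds. Pad the $A_i$ with zeros. Add to $Q$ the new monomials $z_ie_t$, together with multiples of the new $e_t^2$ that are large enough to keep it positive definite. This determines the $c_D$. For a triangle, $c_D$ is the coefficient of $e_D$ plus a positive combination of the $c_{D'}$ over the cherries $D'$ that it contains. So the old $c_D$ are unchanged, and the new ones increase to infinity with $N$. We obtain forms $Q^{x'}$ and $A_i^{x'}$ over $\F$, independent of $N$, which give a strict decomposition of $\tilde f-U_N$ at $x'$ for all $N\geq N_0$.

\medskip\noindent\emph{Step 2: the form $Q$.}
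Write the terms of $\tilde f-U_N$ with at most one edge as $\tilde p(x)+\sum_t\kappa_t(x)e_t$, and let
$$
P(x,e)=\tilde p(x)+\sum_t\kappa_t(x)e_t+\sum_{x'\in\cO}\omega_{x'}(x)^2Q^{x'}(0,e)+C\tilde p(x)|e|^2 ,
$$
where $C$ is a large integer. For $x=x'+z$ and $e$ in the cube, the first three terms add up to $Q^{x'}(z,e)+O\bigl(|z|(|z|^2+|e|^2)\bigr)$, and the fourth is non-negative. So when $x$ is in a small neighbourhood of $\cO$, which does not depend on $C$, we have $P>0$ except at the points $(x',0)$. Outside this neighbourhood $\tilde p$ is bounded away from $0$, and $P\geq\tilde p\,(1+C|e|^2)-O(|e|)>0$ if $C$ is large. The quadratic Taylor term of $P$ at $(x',0)$ is $Q^{x'}$. By Lemma~\ref{lem:poly}, $P\in\cC^c$.

\medskip\noindent\emph{Step 3: the variances.}
Regarding $A_i^{x'}$ as a quadratic form, let
$$
W_N=\sum_{x'\in\cO}\omega_{x'}(x)^2\sum_i\E_v\Bigl[\mathbf 1_{\beta(v)=i}\,(1-\rho(v))^NA_i^{x'}\bigl(y(v)-e/x_i'\bigr)\Bigr].
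$$
This is a flat element of $\cC^c$, and its quadratic part at $x'$ is $\sum_iV_i(A_i^{x'})$.

\medskip
Put $g_N=U_N+P+W_N\in\cC^c$ and $h_N=\Lambda(\tilde f-g_N)$. For $N\geq N_0$, the expression $\tilde f-g_N$ is flat and has a positive quadratic part at every point of $\cO$. By Lemma~\ref{lem:lift}, $h_N$ is flat and has a positive quadratic part at $x^*$.

It remains to examine $\Phi_{h_N}=\Phi_f-\Phi_{\Lambda(g_N)}$. Consider the role of the new vertex in $\Lambda(g_N)$. By Lemma~\ref{lem:vote}, the old non-roots are always coloured correctly, up to an automorphism. If the new vertex is a root of $\sigma$, it therefore contributes $0$. Otherwise it receives a colour that depends only on its states to the roots. It contributes nothing through $P$, whose gradient vanishes at the optimum. It contributes through $U_N$ and $W_N$ only in the role of $u$ or $v$. Hence $\Phi_{\Lambda(g_N)}(y)$ is an average, with weights independent of $N$, of terms $(1-\rho)^N\psi$. Here $\rho$ is the proportion of defects at the new vertex in some colour, and $\psi\geq0$ is bounded and independent of $N$. It follows that $\Phi_{h_N}$ is non-decreasing in $N$, and that it tends to $\Phi_f$ uniformly outside any neighbourhood of the clones.

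If the new vertices are given colour $i$, then only stars centred at them change the value of a flat expression to first order. The coefficients of the cherries in $h_{N_0}$ are positive. So $\Phi_{h_{N_0}}\geq c\rho^2-O(\rho^3)$ near the $i$th clone, and $\Phi_{h_{N_0}}$ is positive in a punctured neighbourhood of each clone. Therefore, for large $N$, the function $\Phi_{h_N}$ is positive except at the clones.

Fix such an $N$, and let $\mathcal S$ consist of the graphs that have a colouring with at most one defect. Being flat, $h_N$ vanishes on $\mathcal S$, and clearly $\nu=O(w)$. Lemma~\ref{lem:positive} and Proposition~\ref{prop:reduction} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let $\nu$ be as in Lemma~\ref{lem:removal}, and let
$$
u=\nu+(1-\mu)^2+\Lambda\Bigl(\prod_{x'\in\cO}|x-x'|^2\Bigr).
$$
Each summand is non-negative on $\Omega$ and vanishes at $B(x^*)$. By Lemma~\ref{lem:removal}, $B(x^*)$ is the unique optimum of $f+\varepsilon u$, and the last summand makes it nondegenerate. By Lemma~\ref{lem:vote}, a copy of $\sigma$ together with a single defect outside it does not induce a blow-up. Neither does a copy of $\sigma$ together with a vertex whose states to it fit no colour. Hence $\nu_t(x^*)>0$ for every kind $t$, and $\Phi_\nu>0$ except at the clones. So $f+\varepsilon u$ has no phantom kinds, and Theorem~\ref{thm:phantom} applies.
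\end{proof}

\section{Two examples}\label{sec:examples}

\subsection{Transitive triangles and independent triples}

Let $f+\frac19$ be the density of transitive triangles plus the density of independent triples in an oriented graph. By~\cite{GGHLM}, the unique optimum is the balanced blow-up of the cyclic triangle $0\to1\to2\to0$. We verify the conditions of Theorem~\ref{thm:phantom}, part 2.

Adding an edge inside a part and reversing an edge both have positive cost. So the phantom kinds are the deletions, with three variables $e_0,e_1,e_2$. Each colour is the start of two such kinds. The $\cP$-quadratic part of $f$ is
$$
|z|^2+3\sum_te_{t\vee t}+6e_\triangle ,
$$
where $\triangle$ is a triangle of deletions. Take
$$
A_i=\begin{pmatrix}2&-1\\-1&2\end{pmatrix},\qquad Q=|z|^2+11\sum_je_j^2-7\sum_{j<l}e_je_l .
$$
Both are positive definite. Then~\eqref{eq:local} holds with $c_D=1$ for the cherries $t\vee t$ and for the pairs of disjoint edges, $c_D=2$ for the other cherries, and $c_\triangle=12$.

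Now let a new vertex be adjacent to a proportion $\delta_i$ of part $i$, and let a proportion $\alpha_i$ of these edges leave it. Then
$$
3\Phi_f=\sum_i(1-\delta_i)^2+2\sum_i\delta_i\delta_{i+1}\bigl(1-\alpha_i(1-\alpha_{i+1})\bigr)-1 .
$$
We may assume that $\delta_0$ is the smallest of the $\delta_i$. Since $\sum_i\alpha_i(1-\alpha_{i+1})\leq1$, we have $\sum_i\delta_i\delta_{i+1}\alpha_i(1-\alpha_{i+1})\leq\delta_1\delta_2$. Hence
$$
3\Phi_f\geq\delta_0(2-\delta_0)+(1-\delta_0-\delta_1)^2+(1-\delta_0-\delta_2)^2 .
$$
So $\Phi_f=0$ forces $\delta=(0,1,1)$, and then $\alpha_1=1$ and $\alpha_2=0$. This is a clone.

\subsection{A stable problem with no certificate}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $B$ be a pattern with $m=6$ and no non-trivial automorphism, such as an asymmetric graph or a transitive tournament. Let $x^*$ be uniform. Choose five kinds that start at colour $1$, and index them by $\mathbb Z_5$. The Horn form~\cite{HallNewman}
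$$
\mathsf H(y)=\Bigl(\sum_jy_j\Bigr)^2-4\sum_jy_jy_{j+1}
$$
is non-negative for $y\geq0$, by the Motzkin--Straus theorem applied to the $5$-cycle. Let
$$
b=\E_v\bigl[\mathsf H(y(v))\bigr]+\tfrac1{12}\bigl(|x-x^*|^2+\E_v\,\rho(v)^2\bigr),\qquad f=\Lambda(b)+(1-\mu)^2 .
$$
For every colouring of a large graph $G$ we have $b\geq\frac1{12}\dist(G)^2-o(1)$. Hence
$$
f(G)\geq\tfrac1{12}\mu(G)\dist(G)^2+(1-\mu(G))^2-o(1)\geq\tfrac1{24}\dist(G)^2-o(1).
$$
Moreover, $p(x)=\frac1{12}\mu(x)|x-x^*|^2+(1-\mu(x))^2$. So $B(x^*)$ is the unique optimum, and it is nondegenerate.

By Lemma~\ref{lem:lift}, all kinds are phantom, and the cherries have the same coefficients in $f$ as in $b$. If the local program were feasible, then the matrix $X$ of the form $\mathsf H(y)+\frac1{12}(\sum_jy_j)^2$ would be the sum of a PSD matrix and a non-negative matrix. Let $Y$ be the circulant matrix with first row $(1,\frac35,0,0,\frac35)$. It is non-negative, and it is PSD since $\frac65\cos\frac\pi5<1$. However, $\langle X,Y\rangle=-1+\frac{11}{12}<0$. By Theorem~\ref{thm:phantom}, part 1, there is no exact certificate.
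\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Our theorems take the uniqueness of the optimum as a hypothesis, and so they do not determine any new extremal density. They say that the flag algebra method is complete within their scope. If a conjectured extremal construction passes the finite tests of Theorem~\ref{thm:phantom} and really is the unique optimum, then a search through the orders $k=1,2,\ldots$ will find a proof of its optimality.

The proof uses compactness and gives no bound on $k$, and even the type $\sigma$ is far too large for computation. It would be interesting to bound the least order of a certificate in terms of $m$, the order of $f$ and the stability constants, and to explain why such small orders tend to suffice in practice.

Two gaps remain in the case of blow-ups. Theorem~\ref{thm:phantom} does not decide the boundary cases, in which the local program is feasible but not strictly so, or $\Phi_f$ has additional zeros. We also do not know its analogue for hypergraphs or in the presence of forbidden subgraphs, where more configurations of phantom edges have to be taken into account. Finally, it would be very interesting to find criteria of the same kind for problems with a continuum of extremal constructions, or with quasirandom ones.

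\end{document}
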